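\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\begin{document}

\title[Complete systems for smooth CR mappings]
{Complete systems for smooth CR mappings into targets of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth CR mapping from an abstract CR manifold of finite type into a smooth hypersurface of finite D'Angelo type satisfies a complete system of differential equations on a dense open set. Nothing is assumed about the codimension, the Levi forms or the degeneracy of the mapping, and the order of the system depends only on the dimensions. More generally, this holds for any target and any mapping which cannot be deformed along formal curves. We deduce finite jet determination at generic points, and a bound for the dimension of families of proper holomorphic mappings that are smooth up to the boundary.
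\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the finite jet determination problem for smooth CR mappings into targets whose Levi form may degenerate; see \cite{LMsurvey} for a survey of the subject. In positive codimension, the results known to us for smooth manifolds require that the mapping be finitely nondegenerate or that the target be Levi nondegenerate. Targets of finite D'Angelo type have been treated when they are algebraic. We construct complete systems of differential equations (Theorem~\ref{T:system}) which cover all smooth targets of finite type. They give finite jet determination at generic points (Theorem~\ref{T:main}) and show that the mappings depend on finitely many parameters (Corollaries~\ref{C:dimension} and~\ref{C:proper}).

We begin with some notation. Let $M$ be a smooth CR manifold, not necessarily embeddable, of CR dimension $n\geq1$ and real dimension $2n+d$. We write $L_{\bar1},\dots,L_{\bar n}$ for a local basis of its CR bundle $\V$, and $L_a=\overline{L_{\bar a}}$. A smooth mapping $f\colon M\to\C^N$ is CR if $L_{\bar a}f=0$ for all $a$. The manifold $M$ is of {\em finite type} at $x$ if the fields $L_a,L_{\bar a}$ and their iterated brackets span $\C T_xM$.

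The target $S\subset\C^N$ is the common zero set of a finite or countable family $(\rho_\nu)$ of smooth real functions. When $S$ is a submanifold, we take a family which contains local defining functions near each point of $S$. The Taylor series of $\rho_\nu$ at $w\in\C^N$ is written
\[
\rho_\nu[w](Z,\zeta)=\sum_{\beta,\gamma}
\partial_w^\beta\partial_{\bar w}^\gamma\rho_\nu(w)\,
\frac{Z^\beta\zeta^\gamma}{\beta!\,\gamma!}.
\]
A {\em formal curve in $S$ at $w$} is a series $c(t)=\sum_{j\geq1}c_jt^j$, with $c_j\in\C^N$ and $c_1\neq0$, such that
\[
\rho_\nu[w]\big(c(t),\bar c(s)\big)=0\quad\text{in }\C[[t,s]]\text{ for all }\nu .
\]
Here the bar conjugates the coefficients. A hypersurface of finite type in the sense of D'Angelo \cite{DA} contains no formal curve.

A smooth CR mapping $f\colon M\to S$ is {\em deformable} on an open set $V\subset M$ if there are smooth CR mappings $c_j\colon V\to\C^N$ such that $\sum_{j\geq1}c_j(x)t^j$ is a formal curve in $S$ at $f(x)$ for every $x\in V$. We call $f$ {\em nondeformable} if it is deformable on no nonempty open set. If $S$ contains no formal curve, every mapping is nondeformable. Throughout the paper,
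\[
K=(d+1)(N-1).
\]

\begin{thm}\label{T:main}
Let $M$ be of finite type on a dense set. To every smooth nondeformable CR mapping $f\colon M\to S$ one can assign a dense open set $M_f\subset M$ so that the following holds. If $f$ and $g$ are two such mappings, $p\in M_f\cap M_g$, and $j^K_pf=j^K_pg$, then $f=g$ near $p$.

In particular, this applies to all smooth CR mappings into a smooth hypersurface of finite D'Angelo type.
\end{thm}

The order $K$ depends neither on the type of $M$ nor on that of $S$. For a hypersurface $M$ it equals $2N-2$. The following consequences make no reference to the sets $M_f$. Spaces of mappings carry the $C^\infty$ topology.

\begin{cor}\label{C:dimension}
Let $M\subset\C^m$ be a connected smooth generic submanifold, minimal at every point, and suppose that $S$ contains no formal curve. The space of smooth CR mappings $M\to S$ is a countable union of closed sets $\mathcal C_i$, where $f\mapsto j^K_{p_i}f$ is injective on $\mathcal C_i$ for some $p_i\in M$. Every compact subset of this space has covering dimension at most $2N\binom{2n+d+K}{K}$.
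\end{cor}

\begin{cor}\label{C:proper}
Let $D\subset\C^m$, $m\geq2$, and $D'\subset\C^N$ be smoothly bounded domains, with $\partial D'$ of finite D'Angelo type. Every compact family of proper holomorphic mappings $D\to D'$ in $C^\infty(\overline D)$ has covering dimension at most $2N\binom{m+2N-2}{m}$.
\end{cor}

Neither domain is assumed to be pseudoconvex. Three examples show the role of the hypotheses.

\begin{exa}
Theorem~\ref{T:main} does not hold at all points, even for strictly pseudoconvex hypersurfaces. The function $\varphi(w)=\exp(-(w/i)^{-1/2})$ is holomorphic for $\operatorname{Im}w>0$, smooth up to the real axis, and flat at $0$. Extend it smoothly to $\C$. The hypersurface $\operatorname{Im}w=|z|^2+|\varphi(w)|^2$ in $\C^2$ is strictly pseudoconvex near $0$ and lies in $\{\operatorname{Im}w\geq0\}$. The CR mappings $(z,e^{i\theta}\varphi(w),w)$ send it into $\{\operatorname{Im}w=|z_1|^2+|z_2|^2\}$, and all of them have the same Taylor series at $0$.
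\end{exa}

\begin{exa}
The order has to grow linearly with $N$. Let $v(z)=(z,\dots,z^{N-1})$, and let $M\subset\C^2$ be given by $\operatorname{Im}w=|v(z)|^2$. For $B\in U(N-1)$, the mapping $f_B=(Bv(z),w)$ sends $M$ into the Heisenberg hypersurface in $\C^N$. At any point, the $N-2$ vectors $v,v',\dots,v^{(N-3)}$ are fixed by a circle in $U(N-1)$. Hence the $(N-3)$-jet of $f_B$ at that point is injective on no nonempty open subset of $U(N-1)$. By Baire's theorem, $K=2N-2$ cannot be replaced by $N-3$ in Corollary~\ref{C:dimension}.
\end{exa}

\begin{exa}
Deformability is an obstruction already at the formal level. Let $M$ be embedded, let $f$ be deformable near $p$, and let $\psi$ be a CR function with $\psi(p)=0$ and $d\psi(p)\neq0$. For every $k$, the series $f+\sum_jc_j\psi^{j(k+1)}$ defines a formal CR mapping into $S$ at $p$. It has the same $k$-jet as $f$, but a different $(k+1)$-jet.
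\end{exa}

Let us compare these statements with earlier work. Complete systems for CR mappings were constructed by Han \cite{Han} and Ebenfelt \cite{Eb}, and by Kim and Zaitsev \cite{KZ} for finitely nondegenerate mappings in any codimension. The closest result to ours is due to Ebenfelt and Lamel \cite{EL}. They treat constantly degenerate mappings between smooth hypersurfaces when the target is strictly pseudoconvex, and transversal ones between Levi nondegenerate hypersurfaces in codimension one. At generic points they obtain the order $2(N-n)$, which is smaller than ours in those cases. For real-analytic sources, determination at every point is known for mappings into spheres \cite{MZ} and into Nash targets of finite type \cite{LMNash,LMR}. These results use the algebraicity of the target.

Like the results of \cite{EL}, Theorem~\ref{T:main} compares two mappings at a point that is generic for both. We do not know whether the condition $p\in M_g$ can be dropped, nor what the optimal order is.

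Theorem~\ref{T:main} will follow from the next statement. Write $J^k(V)$ for the space of $k$-jets of smooth mappings $V\to\C^N$. By a {\em complete system} we mean an open set $V\subset M$, an open set $\Omega\subset J^{N-1}(V)$, and a smooth map $\phi$ from the preimage of $\Omega$ in $J^K(V)$ to $J^{K+1}(V)$. A mapping $f$ {\em satisfies} the system at $x\in V$ if
\begin{equation}\label{E:system}
j^{N-1}_xf\in\Omega\qquad\text{and}\qquad j^{K+1}_xf=\phi(j^K_xf).
\end{equation}

\begin{thm}\label{T:system}
Let $M$ be of finite type on a dense set. There is a countable collection of complete systems, depending only on $M$ and $(\rho_\nu)$, with the following property. Every smooth nondeformable CR mapping $f\colon M\to S$ has a dense open set $M_f\subset M$, near each point $p$ of which it satisfies one of these systems. The system is determined by $j^{N-1}_pf$.
\end{thm}

The proof looks for $N$ independent equations for $f(x)$ whose coefficients are built from derivatives of anti-CR functions. Differentiating $\rho_\nu\circ f=0$ may give too few. In that case the equations found cut out a family of formal submanifolds $A(x,\cdot)$ with CR coefficients. The coefficients of $\bar A$ are then new anti-CR functions, and $\rho_\nu[f(x)](Z,\bar A)=0$ supplies the missing equations.

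Two ideas here are borrowed. At first order, pairing the degenerate directions with their conjugates is the way the Levi form is used in \cite{EL}. CR families of formal submanifolds, and the device of differentiating an equation until it has a nonzero linear part, appear in the regularity theory of Lamel and Mir \cite{LMreg}. What we add is the use of the whole conjugate family as an input to the reflection identity, in a form that is the same for all mappings with a given jet.

In section~\ref{S:series} we set up a calculus of formal series along a CR mapping. Section~\ref{S:reflection} contains the jet reflection identities. In section~\ref{S:complete} we turn them into a complete system and prove Theorems~\ref{T:system} and~\ref{T:main}. The corollaries are proved in section~\ref{S:corollaries}.

\section{Formal series along a CR mapping}\label{S:series}

Choose countably many disjoint coordinate open sets in $M$, with dense union, each carrying a basis $L_{\bar1},\dots,L_{\bar n}$ of $\V$. It suffices to work in one of them, which we call $U$. We put $\ell=N-1$, and denote the target coordinates on $J^k(U)$ by $w=(w_1,\dots,w_N)$.

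\subsection{Definitions}
We need formulas that can be evaluated along different mappings. A {\em datum of order $k$} is a smooth complex function $b$ on an open subset of $J^k(U)$. We write $b^g(x)=b(j^k_xg)$. At each point of the argument a countable set of data is in use. It always contains $\bar w_1,\dots,\bar w_N$, which have order $0$.

An {\em expression} is a formula built by finitely many sums, products and inverses from symbols of the following three kinds:
\begin{enumerate}[(i)]
\item smooth complex functions on $U$;
\item the series $R^\nu_{\beta\gamma}(Z)=\partial_Z^\beta\partial_\zeta^\gamma\rho_\nu[w](Z,0)$;
\item $Pb$, where $b$ is a datum and $P$ is a linear differential operator on $U$.
\end{enumerate}
Symbols (i) and (ii) have order $0$, and $Pb$ has order $\ord P+\ord b$. The order of an expression is the largest order of its symbols.

Let $u$ be an expression and $g$ a smooth mapping. Substituting $g(x)$ for $w$ and $P(b^g)$ for $Pb$ gives a formal power series $u^g(x,Z)$ in $Z\in\C^N$, with coefficients smooth in $x$. It is defined where the data are defined and the inverted series have nonzero constant terms. If $u$ has order at most $k$, each coefficient of $u^g(x,Z)$ is a smooth function of $j^k_xg$, and this function depends only on $u$.

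\subsection{The derivative operators}
We call $g$ {\em adapted} on an open set if it is CR there and $L_a(b^g)=0$ for all $a$ and all data $b$ in use. For the data $\bar w_j$, the second condition follows from the first.

\begin{lem}\label{L:calculus}
Let $u$ be an expression of order at most $k$. There are expressions $\partial_ju$ and $\nabla_au$ of order at most $k$, and $\nabla_{\bar a}u$ of order at most $k+1$, defined wherever $u$ is, such that for all adapted $g$,
\begin{gather*}
(\partial_ju)^g=\frac{\partial u^g}{\partial Z_j},\qquad
(\nabla_{\bar a}u)^g=L_{\bar a}u^g,\\
(\nabla_au)^g=L_au^g-\sum_j(L_ag_j)\frac{\partial u^g}{\partial Z_j}.
\end{gather*}
\end{lem}

\begin{proof}
The three operations on the right are derivations, so it is enough to treat the symbols. For (i) there is nothing to prove. For (ii), the chain rule and the equations $L_{\bar a}g=0$, $L_a\bar g=0$ allow us to set
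\[
\partial_jR^\nu_{\beta\gamma}=R^\nu_{\beta+e_j,\gamma},\qquad
\nabla_{\bar a}R^\nu_{\beta\gamma}=\sum_j(L_{\bar a}\bar w_j)R^\nu_{\beta,\gamma+e_j},\qquad
\nabla_aR^\nu_{\beta\gamma}=0 .
\]
For (iii) we set $\partial_j(Pb)=0$, $\nabla_{\bar a}(Pb)=(L_{\bar a}P)b$ and $\nabla_a(Pb)=[L_a,P]b$. The last formula is correct because $L_ab^g=0$. It does not raise the order, because $\ord[L_a,P]\leq\ord P$.
\end{proof}

\section{Jet reflection identities for degenerate mappings}\label{S:reflection}

For a nonempty string $\alpha=a_1\dots a_k$ we write $L^\alpha=L_{a_1}\cdots L_{a_k}$. This section proves that all the derivatives $L^\alpha f$ are functions of one fixed jet of $f$.

\begin{thm}\label{T:reflection}
There is a countable collection of pairs $(\Omega,(F_\alpha)_\alpha)$, with $\Omega\subset J^\ell(U)$ open and $F_\alpha\colon\Omega\to\C^N$ smooth, having the following property. Every smooth nondeformable CR mapping $f\colon U\to S$ has a dense open set $U_f\subset U$ such that, for each $p\in U_f$, one of the pairs satisfies
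\begin{equation}\label{E:reflection}
j^\ell_xf\in\Omega,\qquad L^\alpha f(x)=F_\alpha(j^\ell_xf)\quad\text{for all }\alpha
\end{equation}
on a neighbourhood of $p$. The pair is determined by $j^\ell_pf$.
\end{thm}

\subsection{Stages}
The equations will be found one at a time. A {\em stage} of rank $r$, $0\leq r\leq N$, consists of expressions $h=(h_1,\dots,h_r)$ with $\ord h_i\leq i-1$, and a set $I\subset\{1,\dots,N\}$ with $r$ elements. We write $Z_I$ for the corresponding variables and $t=(t_k)_{k\notin I}$ for the remaining ones.

Where the matrix $\partial h/\partial Z_I$ is invertible at $Z=0$, the formal implicit function theorem solves $h(Z)=h(0)$ by a graph
\[
Z=a(t),\qquad a(0)=0,\qquad a_k(t)=t_k\quad(k\notin I).
\]
The coefficients of $a$ are smooth functions on an open subset of $J^{r'}(U)$, where $r'=\max(r-1,0)$. For $k\notin I$ put
\[
D_k=\partial_k-\sum_{i\in I}
\Big[\Big(\frac{\partial h}{\partial Z_I}\Big)^{-1}\partial_kh\Big]_i\,\partial_i .
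\]
By Cramer's rule, $D_k$ maps expressions of order at most $r$ to expressions of order at most $r$. Along any mapping,
\begin{equation}\label{E:tangential}
(D_ku)(a(t))=\frac{\partial}{\partial t_k}\big(u(a(t))\big).
\end{equation}

A stage may also be {\em marked}. This means that it remembers the graph $A$ of a stage formed by $h_1,\dots,h_{r_0}$, for some $r_0\leq r$. The conjugates of the coefficients of $A$ are then added to the data. They have order at most $\max(r_0-1,0)$. In an unmarked stage the only data are the $\bar w_j$.

We say that a stage is {\em valid} for a CR mapping $f$ into $S$ on an open set $V$ if its expressions are defined along $f$ and the following hold on $V$:
\begin{enumerate}[(a)]
\item $f$ is adapted;
\item $h^f(x,0)=0$, and $(\partial h^f/\partial Z_I)(x,0)$ is invertible;
\item if the stage is marked, $\rho_\nu[f(x)]\big(A^f(x,t),0\big)=0$ for all $\nu$.
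\end{enumerate}
The unmarked stage of rank $0$ is valid on $U$ for every such $f$.

\subsection{Tests}
The {\em tests} of a stage of rank $r<N$ are the following countably many expressions:
\begin{enumerate}[(T1)]
\item $R^\nu_{00}$, for all $\nu$;
\item $\nabla_{\bar a}h_i$, for all $a$ and $i$;
\item if the stage is marked, the coefficients of the monomials $s^\gamma$ in
\[
\rho_\nu[w]\big(Z,\bar A(s)\big)=\sum_\delta R^\nu_{0\delta}(Z)\,\frac{\bar A(s)^\delta}{\delta!}.
\]
\end{enumerate}
Each coefficient in (T3) is a finite sum, since $A(0)=0$. All tests have order at most $r$.

Suppose the stage is valid for $f$ on $V$. Then every test $u$ satisfies
\begin{equation}\label{E:vanish}
u^f(x,0)=0,\qquad x\in V.
\end{equation}
For (T1) this says that $f$ maps into $S$. For (T2) it follows by applying $L_{\bar a}$ to (b). For (T3) it is the complex conjugate of (c), because $\rho_\nu$ is real.

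For $x\in V$, let $e(x)$ be the least order of vanishing at $t=0$ among the series $u^f(x,a^f(x,t))$, as $u$ runs over the tests. By \eqref{E:vanish} we have $1\leq e(x)\leq\infty$. Fix once and for all an enumeration of the triples $(u,\kappa,k)$ of this stage, where $u$ is a test, $\kappa$ is a multi-index in the variables $t$, and $k\notin I$. If $e(x)<\infty$, let $\chi(x)$ be the first triple with
\begin{equation}\label{E:choice}
|\kappa|=e(x)-1,\qquad
\partial_{t_k}\partial_t^\kappa\big(u^f(x,a^f(x,t))\big)\big|_{t=0}\neq0 .
\end{equation}
If $e(x)=\infty$, put $\chi(x)=\infty$. Note that $\chi(x)$ determines $e(x)$.

\begin{lem}\label{L:generic}
The value $\chi(x)$ depends only on the stage and on $j^\ell_xf$. The function $\chi$ is locally constant on a dense open subset of $V$.
\end{lem}

\begin{proof}
The tests and the coefficients of $a$ have order at most $r\leq\ell$, which gives the first claim.

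An upper semicontinuous function with values in the positive integers is locally constant on a dense open set. Indeed, in any open set the points where it takes its least value form an open set. The set $\{e<\infty\}$ is open, and $e$ is upper semicontinuous on it. Where $e$ is finite and locally constant, the position of $\chi$ in the enumeration is upper semicontinuous too. So $\chi$ is locally constant on a dense open subset of $\{e<\infty\}$. It is constant on the interior of $\{e=\infty\}$.
\end{proof}

\begin{lem}\label{L:step}
Let a stage of rank $r<N$ be valid for $f$ on a nonempty open set $V$ on which $\chi$ is constant.
\begin{enumerate}[\rm(1)]
\item If $\chi=(u,\kappa,k)$, adjoin $h_{r+1}=D^\kappa u$ to $h$ and $k$ to $I$. This gives a stage of rank $r+1$ which is valid on $V$.
\item If $\chi=\infty$ and the stage is unmarked, mark it with $A=a$. This gives a marked stage of rank $r$ which is valid on $V$.
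\item If $\chi=\infty$ and the stage is marked, then $f$ is deformable on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the superscript $f$.

(1) The expression $h_{r+1}$ has order at most $r$. By \eqref{E:tangential}, $h_{r+1}(x,0)$ is a derivative of order $e-1$ of $u(x,a(x,t))$ at $t=0$. It vanishes on all of $V$, because $e$ is constant there. The new Jacobian determinant at $Z=0$ is, up to sign, the old one times $(D_kh_{r+1})(x,0)$. This is nonzero by \eqref{E:choice}. Conditions (a) and (c) are unchanged.

For (2) and (3), all tests vanish identically on the graph of $a$. Apply $L_{\bar a}$ to the identity $h(x,a(x,t))=0$. The components $a_k=t_k$, $k\notin I$, do not depend on $x$. Using the tests (T2), we are left with
\[
\frac{\partial h}{\partial Z_I}(x,a(x,t))\;L_{\bar a}a_I(x,t)=0 .
\]
Hence all coefficients of $a$ are CR functions on $V$.

(2) The new data are conjugates of CR functions along $f$, so (a) holds. Condition (c) is the vanishing of the tests (T1) on the graph.

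(3) The graph $a$ satisfies the first $r_0$ equations, whose solution set is the graph of $A$. Hence $a(x,t)=A(x,\sigma(x,t))$, where $\sigma$ consists of some of the components of $a$. In particular $\sigma(x,0)=0$. The vanishing of the tests (T3) says that
\[
\rho_\nu[f(x)]\big(a(x,t),\bar A(x,s)\big)=0\quad\text{for all }\nu .
\]
Substituting $\bar\sigma(x,s')$ for $s$ gives $\rho_\nu[f(x)](a(x,t),\bar a(x,s'))=0$. Since $r<N$, there is at least one variable $t_k$. Setting the other variables equal to zero, we obtain a family of formal curves in $S$ with CR coefficients and nonzero linear term.
\end{proof}

\subsection{The reflection identities}

\begin{proof}[Proof of Theorem~\ref{T:reflection}]
Start with the unmarked stage of rank $0$ on $U$. Given a valid stage of rank less than $N$, pass to the dense open subset on which $\chi$ is locally constant. On each level set of $\chi$ in it, apply Lemma~\ref{L:step}. Case (3) does not occur, since $f$ is nondeformable, and case (2) occurs at most once. After at most $N+1$ steps we obtain a dense open set $U_f$, near each point $p$ of which a stage of rank $N$ is valid.

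Each stage and value of $\chi$ determine the next stage. By Lemma~\ref{L:generic} and induction, the final stage is therefore determined by $j^\ell_pf$. Each stage has countably many successors, so the possible final stages form a countable collection that does not depend on $f$.

Fix a final stage $h=(h_1,\dots,h_N)$. Its expressions have order at most $\ell$. Let $\Omega\subset J^\ell(U)$ be the open set on which the Jacobian determinants of this stage and of its predecessors are defined and have nonzero constant terms. Let $\mathcal R$ be the ring of constant terms $u(0)$ of those expressions $u$ of order at most $\ell$ that are defined on $\Omega$. Its elements are smooth functions on $\Omega$.

Suppose the stage is valid for $f$ on $V$. For such an expression $u$, Lemma~\ref{L:calculus} gives
\begin{equation}\label{E:closure}
L_a\big(u^f(x,0)\big)=(\nabla_au)^f(x,0)+\sum_j(\partial_ju)^f(x,0)\,L_af_j(x).
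\end{equation}
Take $u=h_1,\dots,h_N$. The left sides vanish, so
\begin{equation}\label{E:first}
L_af=-\Big(\frac{\partial h^f}{\partial Z}(x,0)\Big)^{-1}(\nabla_ah)^f(x,0).
\end{equation}
The operator $\nabla_a$ does not raise the order. Thus the components of $L_af$ are given by elements of $\mathcal R$ that depend only on the stage.

Inserting \eqref{E:first} in \eqref{E:closure}, we see that $L_a$ applied to an element of $\mathcal R$, evaluated along $f$, is again such an element, by a formula independent of $f$. Induction on the length of $\alpha$ now gives $F_\alpha\in\mathcal R^N$ satisfying \eqref{E:reflection} on $V$.
\end{proof}

\section{Constructing the complete system; proof of Theorem~\ref{T:system}}\label{S:complete}

It remains to control the derivatives transverse to $\V\oplus\overline\V$. For other versions of this step see \cite{Han,Eb,KZ}. Our version follows the Segre mapping criterion for finite type of Baouendi, Ebenfelt and Rothschild \cite{BER}, and we include the proof.

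An {\em alternating word} is a differential operator
\[
W=W_{d+1}W_d\cdots W_1W_0,
\]
where $W_j$ is a product of fields $L_{\bar a}$ for even $j$, and of fields $L_a$ for odd $j$. The products may be empty, and their lengths are not restricted.

\begin{lem}\label{L:span}
Suppose that $U$ is of finite type on a dense set. There is a dense open set $U_0\subset U$, near each point of which every partial derivative $\partial_x^\beta$ with $|\beta|\leq K+1$ is a finite linear combination of alternating words with smooth coefficients.
\end{lem}

\begin{proof}
Let $x$ be a point of finite type, and identify the Taylor series at $x$ with $\C[[y]]$, $y\in\C^{2n+d}$. For fields $X_1,\dots,X_k$ taken among the $L_a,L_{\bar a}$, the formula
\[
u\circ\Phi=\big(e^{\tau_1X_1}\cdots e^{\tau_kX_k}u\big)(x)
\]
defines a formal map $\Phi(\tau)$. It is the composition of the formal flows of $X_1,\dots,X_k$, starting at $x$. By its rank we mean the rank of its Jacobian matrix over the quotient field of $\C[[\tau]]$. Appending a field does not decrease the rank.

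If appending $X$ does not increase the rank, then $X\circ\Phi$ lies in the span of the columns of the Jacobian. So there is a vector field $\tilde X$ in $\tau$, with coefficients in the quotient field, such that $(Xu)\circ\Phi=\tilde X(u\circ\Phi)$ for all $u$. We then call $X$ tangent to $\Phi$. Brackets of tangent fields are tangent. Hence, if all $L_a$ and $L_{\bar a}$ are tangent, $\Phi$ has rank $2n+d$.

We choose the fields in $d+2$ blocks, using the $L_a$ and the $L_{\bar a}$ alternately, so that the last block uses the $L_{\bar a}$. Each block begins with all $n$ fields of its kind, and is continued as long as some field of that kind increases the rank. After two blocks the rank is at least $2n$, as one sees at $\tau=0$. At the end of a block, all fields of its kind are tangent. So the next block increases the rank, unless it is already $2n+d$. The final map $\Phi$ therefore has rank $2n+d$.

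If $u\circ\Phi=0$, the chain rule now gives $(\partial u/\partial y_i)\circ\Phi=0$ for all $i$. Iterating and putting $\tau=0$, we get $u=0$. The coefficients of $u\circ\Phi$ are constant multiples of numbers $Wu(x)$, with $W$ an alternating word. Thus the functionals $u\mapsto Wu(x)$ have trivial annihilator in $\C[[y]]$. As $\C[[y]]$ is the algebraic dual of the space of distributions supported at $x$, these functionals span that space.

Let $E_k(x)$ be the span of these functionals for words of length at most $k$. Let $E'_k(x)$ be the sum of $E_k(x)$ and the space of distributions of order at most $K+1$ at $x$. Both dimensions are locally constant on a dense open set $O_k$. The set $G_k=\{x\in O_k:E_k(x)=E'_k(x)\}$ is open. Near each of its points the required combinations exist with smooth coefficients, since $E_k$ has constant rank there.

The points of finite type form a dense open set. By what we have shown, each of them that lies in $\bigcap_kO_k$ belongs to some $G_k$. By Baire's theorem, $U_0=\bigcup_kG_k$ is dense.
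\end{proof}

Fix a pair $(\Omega,(F_\alpha))$ from Theorem~\ref{T:reflection}. For $k\geq\ell$, let $\J_k$ be the space of smooth complex functions on the preimage of $\Omega$ in $J^k(U)$.

\begin{lem}\label{L:words}
Let $F\in\J_k$, and let $Q$ be a product of fields $L_a$, or a product of fields $L_{\bar a}$. There is $G\in\J_{k+\ell}$ such that
\[
Q\big(F(j^kf)\big)=G(j^{k+\ell}f)
\]
for every CR mapping $f$ satisfying \eqref{E:reflection} on an open set.
\end{lem}

\begin{proof}
By conjugation we may assume that $Q$ is a product of fields $L_a$. By the chain rule, $Q(F(j^kf))$ is a polynomial, with coefficients in $\J_k$, in the components of terms $Q'Pf$ and $Q'P\bar f$. Here $P$ has order at most $k$ and $Q'$ is a product of fields $L_a$.

Repeated use of $L_aP=PL_a+[L_a,P]$ gives $Q'P=\sum_iP_iQ_i$, where each $P_i$ has order at most $k$ and each $Q_i$ is a product of fields $L_a$. If $Q_i$ is empty, the components of $P_if$ and $P_i\bar f$ are given by elements of $\J_k$. If $Q_i=L^\alpha$, then $P_iQ_i\bar f=0$, and the components of
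\[
P_iQ_if=P_i\big(F_\alpha(j^\ell f)\big)
\]
are given by elements of $\J_{k+\ell}$. None of these formulas depends on $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:system}]
Let $f$ satisfy \eqref{E:reflection} near $p$, and let $W$ be an alternating word. Since $f$ is CR, $W_0f$ is either $f$ or $0$. By \eqref{E:reflection}, the components of $W_1W_0f$ are given by elements of $\J_\ell$. Applying Lemma~\ref{L:words} to $W_2,\dots,W_{d+1}$ in turn, we find that those of $Wf$ are given by elements of $\J_{(d+1)\ell}=\J_K$. These elements depend only on $W$ and on the pair $(\Omega,(F_\alpha))$.

Cover $U_0$ by a sequence of open sets $V$, and fix on each of them linear combinations as in Lemma~\ref{L:span}. For each $V$ and each pair, these combinations express all partial derivatives of $f$ of order $K+1$ as smooth functions of $j^Kf$. This is a complete system, and there are countably many such systems.

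Put $M_f\cap U=U_f\cap U_0$. To a point $p$ of this set we attach the system given by the first $V$ containing $p$ and by the pair from Theorem~\ref{T:reflection}. It is determined by $j^\ell_pf$, and $f$ satisfies it near $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $K\geq\ell$, the mappings $f$ and $g$ satisfy the same system \eqref{E:system} on a coordinate ball centered at $p$. Along each radius, $j^Kf$ and $j^Kg$ solve the same ordinary differential equation, with smooth right side and the same initial value. So they agree on the ball.
\end{proof}

\section{Spaces of mappings; proofs of the corollaries}\label{S:corollaries}

\begin{proof}[Proof of Corollary~\ref{C:dimension}]
The manifold $M$ is of finite type on a dense set. Otherwise the brackets of the CR fields and their conjugates would span a distribution of constant rank less than $\dim M$ on some open set, and its leaves would contradict minimality.

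For each system $(V,\Omega,\phi)$ of Theorem~\ref{T:system}, choose a countable basis of $V$ consisting of interiors of closed coordinate balls $B\subset V$. Choose also an exhaustion of $\Omega$ by compact sets $C$. Let $\mathcal C(\phi,B,C)$ be the set of smooth CR mappings $f\colon M\to S$ which satisfy the system on $B$ and have $j^\ell f(B)\subset C$. These sets are closed and countable in number. By Theorem~\ref{T:system} they cover the space of all smooth CR mappings.

Two members of $\mathcal C(\phi,B,C)$ with the same $K$-jet at the center of $B$ agree on $B$, as in the proof of Theorem~\ref{T:main}. The support of a CR function on an embedded CR manifold is a union of CR orbits (see \cite[Chapter III]{BCH}). Since $M$ is connected and minimal, it is a single orbit, so the two mappings agree on $M$.

Finally, let $\mathcal K$ be a compact set of mappings. The $K$-jet at the center of $B$ embeds the compact set $\mathcal K\cap\mathcal C(\phi,B,C)$ in a real vector space of dimension $2N\binom{2n+d+K}{K}$. A separable metric space which is a countable union of closed sets of dimension at most $q$ has dimension at most $q$ (see \cite{En}). This gives the bound.
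\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:proper}]
Let $M$ be the set of strictly pseudoconvex points of $\partial D$. It is open, and it contains any point of $\partial D$ at maximal distance from the origin. Here $d=1$ and $K=2N-2$. Each mapping in the family restricts to a smooth CR mapping $M\to\partial D'$.

We argue as in the preceding proof. Two mappings that agree on an open subset of $\partial D$ agree on $D$, by the boundary uniqueness theorem for holomorphic functions. Moreover, the $K$-jet of $f|_M$ at $p$ is determined by the holomorphic derivatives $\partial_z^\beta f(p)$, $|\beta|\leq K$. These range over a real vector space of dimension $2N\binom{m+K}{m}$.
\end{proof}

\end{document}
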